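\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Dn}{\mathcal{D}_n}
\newcommand{\Ch}{\widehat{C}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\ph}{\widehat{p}}

\title{Sample-Conditional Coverage for Exponentially\\ Many Groups at Almost No Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantile regression on $n$ held-out points controls coverage on $d$ overlapping groups to within about $\sqrt{d/n}$, conditional on the sample. We give an offline method that replaces $d$ by $\log d$, or by the VC-dimension of any class of groups, and that costs almost nothing in fit. The method adjusts an arbitrary pilot model for the score and returns nested, non-randomized threshold sets. Write $L=\log(dn)$ and $n_G=n\P(X\in G)$. With high probability, on every group $G$ and at every level $\alpha\le 1/2$, the miscoverage is $\alpha\pm O(\sqrt{\alpha L/n_G}+L/n_G)$. The leading term is minimax optimal for $d\ge n$. The log loss on every group exceeds the pilot's by at most $O(L\log n/n_G)$, and the expected overall log loss exceeds it by at most $3/n$, whatever the number of groups. We assume only that the data are i.i.d.\ and that the score has no atoms given the covariates. The method lowers a threshold through the sample and steers it using only the points already revealed, so the complexity of the fitted threshold never enters the analysis.
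\end{abstract}

\section{Introduction and background}

Let $(X_i,Y_i)_{i=1}^n$ be an i.i.d.\ calibration sample, let $(X,Y)$ be a fresh draw from the same distribution, and let $s(x,y)$ be a real-valued score fixed in advance. Write $S=s(X,Y)$, and let $\Dn$ denote the sample together with any randomness used in fitting. Split conformal prediction reports the set $\{y: s(x,y)\le\hh\}$, where $\hh$ is an empirical $(1-\alpha)$-quantile of the calibration scores.

When scores are continuous, the miscoverage of this set given $\Dn$ is $\alpha\pm O_P(\sqrt{\alpha/n})$, with no smoothness assumption~\cite{Vovk12,Duchi25}. One sample serves all levels at once. The sets are nested, and predicting requires neither refitting nor randomization. The drawback is that coverage is averaged over $X$. No informative distribution-free method covers at every $x$~\cite{Vovk12,Barber21}, so we ask how much conditioning on $X$ is possible while these properties are kept.

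\subsection{On coverage within groups}

Fix a class $\mc{G}$ of possibly overlapping subsets of the covariate space $\mc{X}$, and write $n_G=n\P(X\in G)$. For $d$ groups, Jung et al.~\cite{Jung23} fit a threshold $\hh(x)$ by quantile regression on the group indicators. Gibbs, Cherian and Cand\`es~\cite{Gibbs25} treat general linear classes of weights, and by refitting at each test point they obtain coverage that is exact on average over the sample. Our starting point is the analysis of Duchi~\cite{Duchi25}, who shows that the offline fit satisfies, with high probability,
\begin{equation}\label{eq:duchi}
\big|\P(Y\notin\Ch(X)\mid X\in G,\Dn)-\alpha\big|
\lesssim\sqrt{\frac{\alpha\, d\log n}{n_G}}+\frac{d\log n}{n_G}
\qquad\text{for all }G\in\mc{G}.
\end{equation}
The bound is vacuous for $d\ge n$, and quantile regression does undercover in high dimension~\cite{Bai21}. Later work corrects this bias when $d$ is proportional to $n$~\cite{Gibbs25b}, or gives bounds in terms of the complexity of the fitted sets~\cite{Bao26}.

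The lower bound of Areces et al.~\cite{Areces24} involves the VC-dimension of the groups, while~\eqref{eq:duchi} involves the dimension of their linear span. These can be far apart. Conjunctions of $m$ binary attributes have VC-dimension $O(m)$ and span a space of dimension $2^m$. Half-spaces, such as the slices used in the experiments of~\cite{Duchi25}, span a space of infinite dimension.

Two approaches give a logarithmic dependence on $d$. The iterative algorithm of~\cite{Jung23} does so at a slower rate in $n$, with bounds that depend on a Lipschitz constant for the conditional distribution of the score. Online-to-batch conversions~\cite{Gupta22,Perdomo25} attain the rate $\sqrt{\log d/n}$ at a single level under similar smoothness conditions, but they predict with a randomly chosen iterate. For conditional means, Noarov and Roth~\cite{Noarov26} recently removed this randomization by combining confidence intervals at the atoms of $X$ with random rounding. Their guarantees for calibration and for loss both have order $n^{-1/2}$ or slower. For some related objectives, deterministic predictors provably need polynomially more data~\cite{Lu26}.

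\subsection{Coverage without loss of fit}

Coverage alone is too weak a goal, since reporting the empty set on a well-scattered fraction $\alpha$ of covariates, and everything elsewhere, nearly achieves it. We therefore begin with a \emph{pilot}: any conditional density $p_0(s\mid x)>0$ on $\R$, chosen independently of the calibration sample. It may be a fitted model, as in~\cite{Chernozhukov21}, or a fixed Cauchy density. Our thresholds $\hh_\alpha(x)$ are the upper quantiles of an adjusted predictive distribution with density $\ph$, and we require that $\ph$ fit about as well as $p_0$ on every group.

For $d$ groups and $L=\log(dn/\delta)$, we show that with probability at least $1-\delta$, for all $G\in\mc{G}$ and all $\alpha\le1/2$,
\begin{align}
\big|\P(Y\notin\Ch_\alpha(X)\mid X\in G,\Dn)-\alpha\big|
&\lesssim\sqrt{\frac{\alpha L}{n_G}}+\frac{L}{n_G},\label{eq:cover}\\
\E\Big[\log\frac{p_0(S\mid X)}{\ph(S\mid X)}\;\Big|\;X\in G,\Dn\Big]
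&\lesssim\frac{L\log(n/\delta)}{n_G}.\label{eq:fit}
\end{align}
Here $\lesssim$ hides only numerical constants. The first inequality improves the dependence on $d$ in~\eqref{eq:duchi} exponentially. It extends to every VC class, and it has a dimension-free analogue for linear weights. The second implies that on any group where the pilot is accurate, our sets have nearly the right coverage conditional on $X$ itself. Throughout, $n\ge2$, $\mc{X}$ is a standard Borel space, and we make one assumption.

\begin{assumption}\label{as}
For every $x$, the distribution of $S$ given $X=x$ has no atoms.
\end{assumption}

\noindent
If the scores have atoms, adding independent continuous noise of any size restores the assumption, at the price of randomizing the sets.

The method combines several existing ideas. Cutting a region adaptively, using only the points already cut off, goes back to statistically equivalent blocks~\cite{Tukey47,Fraser51} and reappears in multiple testing~\cite{Lei18}. We use its form for Poisson stopping sets~\cite{Zuyev99}. Martingale residuals and inverse censoring weights come from survival analysis, where Peng and Huang~\cite{Peng08} fit regression quantiles sequentially in the level. Our steering rule is a form of defensive forecasting~\cite{Vovk05,Chernov10} with sleeping experts~\cite{Freund97}, and we state bounds in PAC-Bayesian form~\cite{McAllester99}. The new step is to run the online algorithm along the score axis. Its rounds then join into one threshold function, which needs no averaging or rounding.

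\section{Split conformal prediction revisited}

One way to compute the split conformal threshold is to lower a constant from $+\infty$ until it has passed about $\alpha n$ scores. At each moment, the points not yet passed are an i.i.d.\ sample from the unexplored region. This stays true if the threshold descends at a speed that depends on $x$ and is revised after each point, however complicated the rule for revising it. In this section we express both coverage and fit through quantities that such a sweep observes.

\subsection{Thresholds from speeds}

Let $F_0(\cdot\mid x)$ be the distribution function of the pilot. Define the \emph{depth} of a score by
\[
V(x,s)=-\log\frac{1+nF_0(s\mid x)}{n+1}\in\big(0,\log(n+1)\big).
\]
It is strictly decreasing in $s$, so $V=V(X,S)$ has no atoms given $X$.

Put $\tau=\log2$. A \emph{speed} is a bounded measurable function $v_t(x)\ge0$ that is left-continuous and piecewise constant in $t$, with finitely many pieces, and equals $1$ for $t>\tau$. At time $t$ the threshold at $x$ has reached the depth $H_t(x)=\int_0^tv_r(x)\,dr$. We identify time $t$ with the level $\alpha=1-e^{-t}$, so that $\tau$ corresponds to $\alpha=1/2$, and set
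\begin{equation}\label{eq:sets}
\Ch_\alpha(x)=\{y: V(x,s(x,y))\ge H_t(x)\}=\{y: s(x,y)\le\hh_\alpha(x)\}.
\end{equation}
Here $\hh_\alpha(x)$ is the score of depth $H_t(x)$. It equals $+\infty$ if $H_t(x)=0$ and $-\infty$ if $H_t(x)\ge\log(n+1)$. These sets are nested.

The \emph{crossing time} of a point is $T=\inf\{t: H_t(X)\ge V\}$. Because the threshold must be moving when it first reaches $V$, we always have $v_T(X)>0$. By Assumption~\ref{as}, the events $\{Y\notin\Ch_\alpha(X)\}$ and $\{T\le t\}$ differ by a null set.

The adjusted predictive distribution at $x$ is the law of $\hh_U(x)$ for $U$ uniform on $(0,1)$. Apart from finitely many atoms, it has density $\ph(s\mid x)=\frac{\partial}{\partial s}e^{-T(x,s)}$. Since $\partial T/\partial V=1/v_T$ and $\partial V/\partial s=-\frac{n}{n+1}e^Vp_0$, we may take the version given by
\begin{equation}\label{eq:ratio}
\log\frac{p_0(S\mid X)}{\ph(S\mid X)}
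=\log\Big(1+\frac1n\Big)+\log v_T(X)+T-V,
\qquad T-V=\int_0^{T\wedge\tau}(1-v_r(X))\,dr.
\end{equation}
The log loss $-\log\ph$ gives no credit for mass placed on atoms.

\subsection{Exponential clocks}

To judge whether a group is being crossed too quickly, we need to know how much of it remains. Looking at the remaining covariates would destroy their independence from the speed. Instead, we reveal some of them at random. Give each point an independent clock $\xi\sim\mathrm{Exp}(1)$, and let $Q$ be the law of $Z=(X,V,\xi)$. The point \emph{exits} at time $R=T\wedge\xi$. Its sign is $\sigma=+1$ if $T\le\xi$ and $\sigma=-1$ otherwise. For a fixed speed, $R$ has no atoms under $Q$.

\begin{lemma}\label{lem:clock}
For a fixed speed, bounded measurable functions $f_+,f_-$, and $t\ge0$,
\[
\E\big[e^Rf_\sigma(R)\ind{R\le t}\mid X,V\big]=f_+(T)\ind{T\le t}+\int_0^{T\wedge t}f_-(r)\,dr.
\]
\end{lemma}
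\begin{proof}
The clock exceeds $T$ with probability $e^{-T}$, and it has density $e^{-r}$ on $(0,T)$.
\end{proof}

Taking $f_\pm=\pm1$ gives the residual $\ind{T\le t}-T\wedge t$. This has mean zero for all $t$ exactly when $T$ is standard exponential, that is, when coverage is correct at all levels. Taking $f_\pm(r)=\pm(v_r(X)-1)$ and $t=\tau$ gives $v_T(X)-1+T-V$, which bounds the log ratio~\eqref{eq:ratio} from above up to $1/n$. Both goals thus reduce to keeping certain signed sums over the exits small.

\section{Coverage for arbitrary classes of weights}

Let $\mc{W}$ be a jointly measurable family of weights $w:\mc{X}\to[0,1]$, and let $\mu$ be a prior on $\mc{W}$, chosen independently of the calibration sample. For a distribution $\rho$ on $\mc{W}$ and $\delta\in(0,1)$, define
\[
w_\rho=\int w\,d\rho(w),\qquad \ell=\log\frac{40n^3}{\delta},\qquad L_\rho=\KL(\rho\,\|\,\mu)+\ell.
\]
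In the basic example, $\mu$ is uniform on $d$ group indicators and $\rho$ is a point mass, so that $L_\rho=\log d+\ell$.

\subsection{The estimated confidence sets}

Two kinds of bettors wager on the sign of each exit. An \emph{auditor} $(w,\lambda)$ profits if coverage under the weight $w$ is wrong. A \emph{defender} $w$ profits if our fit under $w$ is worse than the pilot's. We choose the speed to keep their total capital small. Define
\[
\Lambda=\{\pm2^{-k}: k=4,\dots,4+\lfloor\log_2n\rfloor\},\qquad
\gamma=\frac1{4\ell},\qquad
\beta(v)=\frac{\gamma(v-1)}{1+2\gamma(v-1)},
\]
and let $\nu=\mu\times\mathrm{Uniform}(\Lambda)$. Then $|\Lambda|\le2n$, and $\beta$ is increasing on $[0,\infty)$ with $|\beta|<1/2$.

Draw the clocks, and start at $t_0=0$ with capitals $A_0(w,\lambda)=B_0(w)=1$. Stage $j=1,2,\dots$ has three steps.
\begin{enumerate}
\item Put $a_j(x)=\int\lambda w(x)A_{j-1}\,d\nu$ and $b_j(x)=\int w(x)B_{j-1}\,d\mu$. Let $v^{(j)}(x)$ be the least $v\ge0$ such that
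\begin{equation}\label{eq:speed}
a_j(x)+b_j(x)\beta(v)+v-1\ge0.
\end{equation}
\item Use the speed $v_t=v^{(j)}$ for $t_{j-1}<t\le t_j$, where $t_j$ is the next exit time of a calibration point. If no further point exits before $\tau$, set $t_j=\tau$ and stop.
\item Let $x_j$ and $\sigma_j$ be the covariate and sign of the exiting point, and update
\begin{align*}
A_j(w,\lambda)&=A_{j-1}(w,\lambda)\big(1+\sigma_je^{t_j}\lambda\,w(x_j)\big),\\
B_j(w)&=B_{j-1}(w)\big(1+\sigma_je^{t_j}\beta(v^{(j)}(x_j))\,w(x_j)\big).
\end{align*}
\end{enumerate}
The output is the family of sets~\eqref{eq:sets}.

Capitals remain positive because $e^{t_j}\le2$. The left side of~\eqref{eq:speed} is continuous and increases strictly to infinity. The speed is therefore well defined, and when it is positive it gives equality in~\eqref{eq:speed}, which reduces to a quadratic equation. With $d$ weights, fitting takes $O(n^2d)$ arithmetic operations, and evaluating the whole path $t\mapsto H_t(x)$ at a new $x$ takes $O(nd)$. That path depends on $x$ only through the values $w(x)$.

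\begin{theorem}\label{thm:cover}
Let Assumption~\ref{as} hold. There is an event of probability at least $1-\delta$ on which, for all distributions $\rho$ on $\mc{W}$ and all $\alpha\in(0,1/2]$,
\[
\Big|\E\big[w_\rho(X)\big(\ind{Y\notin\Ch_\alpha(X)}-\alpha\big)\mid\Dn\big]\Big|
\le43\sqrt{\frac{\alpha\,\E[w_\rho(X)]\,L_\rho}{n}}+\frac{128L_\rho}{n}.
\]
\end{theorem}

The bound does not depend on the quality of the pilot. The second theorem shows that the adjustment keeps whatever quality the pilot has.

\begin{theorem}\label{thm:fit}
On the event of Theorem~\ref{thm:cover}, we have $\log(p_0/\ph)\le\ell$ everywhere, and for all $\rho$,
\[
\E\Big[w_\rho(X)\max\Big\{\log\frac{p_0(S\mid X)}{\ph(S\mid X)},\,-\ell\Big\}\;\Big|\;\Dn\Big]\le\frac{9\ell L_\rho}{n}.
\]
Moreover, averaging over $\Dn$ as well,
\[
\E\Big[\log\frac{p_0(S\mid X)}{\ph(S\mid X)}\Big]\le\frac3n.
\]
\end{theorem}

\noindent
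The truncation at $-\ell$ only strengthens the first inequality. We prove both theorems in Section~\ref{sec:proofs}.

\subsection{Consequences and optimality}

The choice of prior determines the class of groups. Proofs for this subsection are in Appendix~\ref{app}.

\begin{corollary}\label{cor:groups}
\begin{enumerate}
\item[(i)] If $|\mc{G}|=d$, then the uniform prior gives~\eqref{eq:cover} and~\eqref{eq:fit} with $L=\log(dn/\delta)$, with probability at least $1-\delta$.
\item[(ii)] If $\mc{G}$ is a suitably measurable class of VC-dimension $k\ge1$, then a prior built from $n$ further unlabeled covariates gives~\eqref{eq:cover} and~\eqref{eq:fit} with $L=k\log n+\log(1/\delta)$, with probability at least $1-2\delta$.
\end{enumerate}
\end{corollary}

Apply part (ii) to half-spaces in a feature vector $\phi(x)\in\R^d$. A linear weight $w$ with values in $[0,1]$ is the mixture $\int_0^1\ind{w>r}\,dr$ of half-space indicators. We thus recover the rate of~\cite{Duchi25} for nonnegative linear weights, and obtain the same rate on every half-space.

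Because all levels are controlled together, a one-sided guarantee needs no refitting. Let $\epsilon<\alpha$ be the bound~\eqref{eq:cover} for a group of probability $p$. Then the miscoverage of $\Ch_{\alpha-\epsilon}$ lies in $[\alpha-2\epsilon,\alpha]$ on every group of probability at least $p$.

For norm-bounded linear weights the dimension disappears. The next result covers balls in reproducing kernel Hilbert spaces. The corresponding rate in~\cite[Theorem 1]{Duchi25} is $\sqrt{(d/n)\log(n/d)}$.

\begin{corollary}\label{cor:kernel}
Let $\phi$ map $\mc{X}$ measurably into the unit ball of a separable Hilbert space. There is a prior such that, with probability at least $1-\delta$, for all $\|u\|\le1$ and all $\alpha\le1/2$,
\[
\Big|\E\big[\langle u,\phi(X)\rangle\big(\ind{Y\notin\Ch_\alpha(X)}-\alpha\big)\mid\Dn\big]\Big|
\lesssim\sqrt{\frac{\alpha\ell}{n}}+\frac{\ell}{n}.
\]
\end{corollary}

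Theorem~\ref{thm:fit} also controls coverage conditional on $X$. Define
\[
\mathrm{err}(x)=\sup_{0<\alpha<1}\big|\P(Y\notin\Ch_\alpha(x)\mid X=x,\Dn)-\alpha\big|.
\]

\begin{corollary}\label{cor:x}
Suppose that $S$ has a conditional density $p(\cdot\mid x)$, and let $\kappa(x)=\KL(p(\cdot\mid x)\,\|\,p_0(\cdot\mid x))$. Then $\E[\mathrm{err}(X)^2]\le\frac12\E[\kappa(X)]+\frac{3}{2n}$. On the event of Theorem~\ref{thm:cover}, for all $\rho$,
\[
\E[w_\rho(X)\,\mathrm{err}(X)^2\mid\Dn]\le\frac12\E[w_\rho(X)\kappa(X)]+\frac{9\ell L_\rho}{2n}.
\]
\end{corollary}

An accurate pilot therefore yields thresholds that are true conditional quantiles at nearly the right level, while an inaccurate one still yields Theorem~\ref{thm:cover}.

The coverage rate cannot be improved in general. The following is a version of the lower bound of~\cite{Areces24} that tracks the size of the group.

\begin{proposition}\label{prop:lower}
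Let $\mc{G}$ shatter $k+1$ points, and let $\alpha\le1/2$ and $p\in(0,1]$ satisfy $n\alpha p\ge k\ge1$. For any method that returns a threshold $\hh:\mc{X}\to[-\infty,\infty]$, there is a distribution satisfying Assumption~\ref{as} under which, with probability at least $1/6$, some $G\in\mc{G}$ with $p/12\le\P(X\in G)\le p$ has
\[
\big|\P(S>\hh(X)\mid X\in G,\Dn)-\alpha\big|\ge\frac18\sqrt{\frac{\alpha k}{np}}.
\]
\end{proposition}

So the leading coverage term in Corollary~\ref{cor:groups}(ii) is optimal up to a factor $\sqrt{\log n}$ for every class of VC-dimension at least two. Taking $d=2^{k+1}$ shows that the leading term in part (i) is optimal up to a constant when $d\ge n$ and $\delta$ is fixed.

\section{Proofs of Theorems~\ref{thm:cover} and~\ref{thm:fit}}\label{sec:proofs}

\subsection{Building blocks}

We write $R(z)$ and $\sigma(z)$ for the exit time and sign of an arbitrary point $z$ under the fitted speed. The notation $Q[f]$ means the integral of $f$ with that speed held fixed.

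The speed depends only on points that have already exited. By induction over the stages, this gives a \emph{leave-one-out property}: deleting $Z_i$ from the sample does not change the speed up to and including the time $R(Z_i)$. In particular, $R(Z_i)$, $\sigma(Z_i)$ and $v_{R(Z_i)}(X_i)$ are the same whether or not $Z_i$ takes part in the fit.

The same reasoning shows that ties between exits have probability zero. If two points form the first tie, then they also tie under the speed fitted without them. Given that speed, their exit times are independent and have no atoms.

Let $K_j=\int A_j\,d\nu+\int B_j\,d\mu$ be the total capital, so that $K_0=2$ and $0<K_j\le2^{j+1}$. If $v^{(j)}(x)>1$, then equality in~\eqref{eq:speed} gives $v^{(j)}(x)-1\le|a_j(x)|$. Hence
\begin{equation}\label{eq:vmax}
v^{(j)}(x)\le1+K_{j-1}/16\qquad\text{for all }x.
\end{equation}

\begin{lemma}\label{lem:capital}
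At every exit,
\begin{equation}\label{eq:step}
K_j-K_{j-1}\le\sigma_je^{t_j}\big(1-v^{(j)}(x_j)\big).
\end{equation}
With probability at least $1-\delta/3$, we have $\max_jK_j\le15n^2/\delta$. On this event, $\log(|\Lambda|K_j)\le\ell$ for all $j$, and all speeds are at most $e^{\ell-2}$.
\end{lemma}

\begin{proof}
Write $v=v^{(j)}(x_j)$, and let $\Psi\ge0$ be the left side of~\eqref{eq:speed} at $(x_j,v)$. The updates give
\[
K_j-K_{j-1}=\sigma_je^{t_j}\big(a_j(x_j)+b_j(x_j)\beta(v)\big)=\sigma_je^{t_j}(\Psi+1-v).
\]
A crossing requires $v>0$, and then $\Psi=0$. So $\sigma_j\Psi\le0$ for either sign, which proves~\eqref{eq:step}.

By~\eqref{eq:step}, a crossing adds at most $2$ to the capital and a clock adds at most $e^{t_j}v$. Thus
\[
\max_jK_j\le2+2n+\sum_{i=1}^ne^{\xi_i}v_{\xi_i}(X_i)\ind{\sigma(Z_i)=-1,\ \xi_i\le\tau}.
\]
By the leave-one-out property, we may compute the $i$th summand using the speed fitted without $Z_i$, which is independent of $Z_i$. By Lemma~\ref{lem:clock}, its average over $\xi_i$ is $\int_0^{T_i\wedge\tau}v_r(X_i)\,dr\le V_i\le\log(n+1)$. Therefore $\E[\max_jK_j]\le2+2n+n\log(n+1)\le5n^2$, and Markov's inequality applies. The last two claims follow from $|\Lambda|\le2n$ and from~\eqref{eq:vmax}, which gives $v\le2n^2/\delta\le e^{\ell-2}$.
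\end{proof}

We repeatedly use the Donsker--Varadhan inequality: for probability measures $\eta,\eta_0$ and a function $f$,
\begin{equation}\label{eq:dv}
\int f\,d\eta\le\KL(\eta\,\|\,\eta_0)+\log\int e^f\,d\eta_0.
\end{equation}

The next lemma transfers sums over exits to the population. It takes the place of uniform convergence, and we prove it in Appendix~\ref{app:transfer}.

\begin{lemma}\label{lem:transfer}
Let $u_\theta(x,t,\sigma,v)$ be a fixed, jointly measurable family of functions, uniformly bounded when $t\le\tau$ and $v$ lies in a bounded set. Let $\eta_0$ be a prior on $\theta$. For $z$ with covariate $x$, write $u_\theta(z)=u_\theta(x,R(z),\sigma(z),v_{R(z)}(x))$, and define
\[
J_\theta(t)=\sum_{i=1}^nu_\theta(Z_i)\ind{R(Z_i)\le t}-nQ\big[(e^{u_\theta}-1)\ind{R\le t}\big].
\]
With probability at least $1-\delta/3$, for all stages $j$ and all distributions $\eta$,
\[
\int J_\theta(t_j)\,d\eta(\theta)\le\KL(\eta\,\|\,\eta_0)+\log\frac{3e\sqrt n}{\delta}.
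\]
\end{lemma}

The event in the two theorems is the intersection of the event of Lemma~\ref{lem:capital} with two events from Lemma~\ref{lem:transfer}, one in each proof below.

\subsection{Proof of Theorem~\ref{thm:cover}: the auditors}

Fix $\rho$ and write $L=L_\rho$ and $\bar w=\E[w_\rho(X)]$. We may assume that $L<\infty$ and $\bar w>0$. For $t\le\tau$, define
\begin{align*}
N^\pm(t)&=\sum_{i=1}^ne^{R(Z_i)}w_\rho(X_i)\ind{R(Z_i)\le t,\ \sigma(Z_i)=\pm1},\\
M^\pm(t)&=nQ\big[e^Rw_\rho(X)\ind{R\le t,\ \sigma=\pm1}\big].
\end{align*}
Let $\lambda$ be any positive element of $\Lambda$. Every number of the form $u=\pm\lambda e^tw(x)$ satisfies $|u|\le1/8$ and $u^2\le2\lambda^2e^tw(x)$. In this range, $\log(1+u)\ge u-u^2$ and $e^u-1\le u+u^2$.

\paragraph{The exits are balanced.}
By~\eqref{eq:dv} and Lemma~\ref{lem:capital}, for every $j$,
\[
\int\log A_j(w,\pm\lambda)\,d\rho(w)\le\KL(\rho\,\|\,\mu)+\log(|\Lambda|K_j)\le L.
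\]
Bounding each logarithm from below, we find that for all $t\le\tau$,
\begin{equation}\label{eq:balance}
|N^+-N^-|\le2\lambda(N^++N^-)+L/\lambda.
\end{equation}

\paragraph{The exits represent the population.}
Apply Lemma~\ref{lem:transfer} to $u_\theta=\lambda'e^tw(x)\ind{\sigma=\sigma'}$, where $\theta=(w,\lambda',\sigma')$ has the prior $\nu\times\mathrm{Uniform}\{\pm1\}$. Since $\log(2|\Lambda|)+\log(3e\sqrt n/\delta)\le\ell-1/8$, at each time $t_j$ we get
\[
|N^\pm-M^\pm|\le2\lambda M^\pm+(L-1/8)/\lambda.
\]
On $[t_j,t_{j+1})$, the function $N^\pm$ is constant and $M^\pm$ is nondecreasing. The jump of $N^\pm$ at $t_{j+1}$ is at most $2\le1/(8\lambda)$. Using the upper bound on $N^\pm$ at $t_j$ and the lower bound at $t_{j+1}$, we conclude that for all $t\le\tau$,
\begin{equation}\label{eq:represent}
|N^\pm-M^\pm|\le2\lambda M^\pm+L/\lambda.
\end{equation}

Put $\Sigma=M^++M^-$. Then $N^++N^-\le\frac98\Sigma+2L/\lambda$, so~\eqref{eq:balance} and~\eqref{eq:represent} give
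\[
|M^+-M^-|\le\tfrac{17}4\lambda\Sigma+\tfrac{13}4L/\lambda.
\]
Substituting $\Sigma\le2M^-+|M^+-M^-|$ and using $\lambda\le1/16$ yields
\begin{equation}\label{eq:pop}
|M^+-M^-|\le12\lambda M^-+5L/\lambda.
\end{equation}

\paragraph{Balance implies coverage.}
By Lemma~\ref{lem:clock},
\[
M^+(t)=nQ[w_\rho\ind{T\le t}],\qquad M^-(t)=nQ[w_\rho\,(T\wedge t)]\le n\bar wt.
\]
The quantity to be bounded is $\Delta(t)=Q[w_\rho(\ind{T\le t}-1+e^{-t})]$. Let $D=(M^+-M^-)/n$. Since $Q[w_\rho\,(T\wedge t)]=\int_0^t(\bar we^{-r}-\Delta(r))\,dr$, we have $D(t)=\Delta(t)+\int_0^t\Delta(r)\,dr$. Solving this linear equation gives
\begin{equation}\label{eq:volterra}
\Delta(t)=D(t)-\int_0^te^{-(t-r)}D(r)\,dr.
\end{equation}
Hence $|\Delta(t)|\le\frac32\sup_{r\le t}|D(r)|$ for $t\le\tau$. For $\alpha\le1/2$ we have $t=-\log(1-\alpha)\le\frac32\alpha$, so~\eqref{eq:pop} implies
\[
|\Delta(t)|\le27\lambda\alpha\bar w+\frac{8L}{n\lambda}.
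\]
Let $\lambda$ be the largest positive element of $\Lambda$ not exceeding $\lambda_*=\sqrt{L/(n\alpha\bar w)}$. It exists because $\lambda_*\ge n^{-1/2}$, and it satisfies $1/\lambda\le16+2/\lambda_*$. Substituting proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:fit}: the defenders}

\paragraph{The bound in expectation.}
Define $g(z)=\sigma e^R(v_R(x)-1)\ind{R\le\tau}$, which is bounded by~\eqref{eq:vmax}. Run the algorithm on $n+1$ points, keeping the depth function, $\Lambda$ and $\gamma$ unchanged. Summing~\eqref{eq:step} and using positivity of the capital gives
\[
\sum_{i=1}^{n+1}g(Z_i)\le K_0=2.
\]
By exchangeability, $\E[g(Z_{n+1})]\le2/(n+1)$. By the leave-one-out property, we may compute $g(Z_{n+1})$ under the speed fitted to the first $n$ points. Lemma~\ref{lem:clock} then shows that $\E[v_T(X)-1+T-V]\le2/(n+1)$. Combining this with~\eqref{eq:ratio} and $\log v\le v-1$ proves the bound $3/n$.

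\paragraph{The bound for each weight.}
Apply Lemma~\ref{lem:transfer} with the prior $\mu$ to $u_w=-\log(1+\sigma e^t\beta(v)w(x))$. The sum of $u_w$ over the exits is $-\log B(w)$, where $B(w)$ is the defender's final capital. By~\eqref{eq:dv} and Lemma~\ref{lem:capital}, $\int\log B\,d\rho\le L_\rho$. With $\psi(y)=y/(1+y)$, the lemma at time $\tau$ therefore gives
\[
n\int Q\big[\psi\big(\sigma e^R\beta(v_R)w(X)\big)\ind{R\le\tau}\big]\,d\rho(w)\le2L_\rho.
\]
Here and below we omit the argument $X$ of the speed. The function $\psi$ is concave on $(-1,\infty)$ and vanishes at zero, so $\psi(wy)\ge w\psi(y)$ for $w\in[0,1]$. Hence
\begin{equation}\label{eq:defend}
Q\big[w_\rho(X)\,\psi\big(\sigma e^R\beta(v_R)\big)\ind{R\le\tau}\big]\le2L_\rho/n.
\end{equation}

For $v\ge0$ and $0\le c<1$, define $\varphi_c(v)=(v-1)/(1+c(v-1))$. This is nonincreasing in $c$. Recall that $4\gamma=1/\ell$. For $t\le\tau$, direct calculation gives
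\begin{align*}
\psi(e^t\beta(v))&=\gamma e^t\varphi_{(2+e^t)\gamma}(v)\ge\gamma e^t\varphi_{1/\ell}(v),\\
\psi(-e^t\beta(v))&=-\gamma e^t\varphi_{(2-e^t)\gamma}(v)\ge\gamma e^t(1-v).
\end{align*}
Insert these in~\eqref{eq:defend} and apply Lemma~\ref{lem:clock}. Because $v_t=1$ after time $\tau$, the result is
\begin{equation}\label{eq:Gamma}
Q[w_\rho(X)\,\Gamma]\le\frac{2L_\rho}{\gamma n}=\frac{8\ell L_\rho}{n},
\qquad\text{where }\Gamma=\varphi_{1/\ell}(v_T)+T-V.
\end{equation}

It remains to compare $\Gamma$ with the log ratio. We claim that $\log v\le\varphi_{1/\ell}(v)$ for $0<v\le e^{\ell-2}$. For $v\le1$, this follows from $\log v\le2(v-1)/(v+1)=\varphi_{1/2}(v)$. For $v=e^y$ with $0<y\le\ell-2$,
\[
\frac1{\varphi_{1/\ell}(v)}=\frac1{e^y-1}+\frac1\ell\le\frac1{y+y^2/2}+\frac1{2+y}=\frac1y.
\]
By Lemma~\ref{lem:capital}, the claim applies to $v_T$. So~\eqref{eq:ratio} gives $\log(p_0/\ph)\le\Gamma+1/n$. Also $\Gamma\ge-2-\log(n+1)\ge-\ell$. Thus $\max\{\log(p_0/\ph),-\ell\}\le\Gamma+1/n$, and~\eqref{eq:Gamma} gives the stated bound. Finally, $T-V\le\tau$, so~\eqref{eq:ratio} shows that $\log(p_0/\ph)\le2\log2+\ell-2\le\ell$.\qed

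\section{Conclusion and discussion}

The linear dimension in~\eqref{eq:duchi} comes from the method and is not intrinsic to sample-conditional coverage. One offline family of nested thresholds attains the rate set by the VC-dimension of the groups, up to a logarithm, at all levels $\alpha\le1/2$ and without smoothness assumptions. Its expected cost in log loss does not grow with the number of groups.

The calibration sample also remains usable for auditing. Inequality~\eqref{eq:represent} holds for any prior fixed in advance, including one that the algorithm did not use. Replacing $D$ by $(N^+-N^-)/n$ in~\eqref{eq:volterra} thus estimates the coverage error on any prespecified group without further held-out data.

Several questions remain. Our coverage is approximate, whereas the refitting method of~\cite{Gibbs25} is exact on average over the sample for finite-dimensional classes. We measure fit by log loss, and we have no comparable assumption-free guarantee for set size or for coverage conditional on the reported threshold. The running time is polynomial in the number of groups, which makes it exponential in the VC-dimension for Corollary~\ref{cor:groups}(ii), and Corollary~\ref{cor:kernel} requires integration against a Gaussian prior. We have not optimized the constants or tested the method empirically.

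\appendix
\section{Technical proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:transfer}}\label{app:transfer}

First run the algorithm on a Poisson process with intensity $nQ$, and let the sum in $J_\theta$ range over its points. Let $\mc{F}_j$ be generated by the points that exit in the first $j$ stages. Set $t_j=\tau$ for all $j$ after the algorithm stops. We show two things by induction. Given $\mc{F}_j$, the remaining points form a Poisson process with intensity $nQ$ restricted to $\{R>t_j\}$. Also, $\exp J_\theta(t_j)$ is a martingale with mean one.

Condition on $\mc{F}_{j-1}$, with $t_{j-1}<\tau$. Let $R^*(z)$ and $u^*(z)$ be the values of $R(z)$ and $u_\theta(z)$ if the speed $v^{(j)}$ were kept until time $\tau$. These are now fixed functions of $z$, and $R^*$ has no atoms under $Q$. They agree with $R$ and $u_\theta$ on points that exit during stage $j$. Put $I(t)=\{z:t_{j-1}<R^*(z)\le t\}$.

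The stage ends at the remaining point with the smallest value of $R^*$, provided that this point lies in $I(\tau)$. For a Poisson process, that point has the distribution
\[
n\exp\big(-nQ(I(R^*(z)))\big)\,Q(dz),\qquad z\in I(\tau),
\]
and there is no such point with probability $\exp(-nQ(I(\tau)))$. Given the outcome, the points with $R^*>t_j$ are again Poisson with the restricted intensity, by independence over disjoint sets. This proves the first assertion.

During the stage, $\exp J_\theta$ is multiplied by
\[
\exp\Big(u^*(z)-n\int_{I(t_j)}(e^{u^*}-1)\,dQ\Big),
\]
where the term $u^*(z)$ is absent if no point exits. Multiplying the distribution of the outcome by this factor gives the same formulas with $Q$ replaced by $e^{u^*}Q$. That measure is finite on $I(\tau)$ by~\eqref{eq:vmax}. The new formulas describe the first point of another Poisson process, so they have total mass one. This proves the martingale property.

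By Tonelli's theorem, $\int\exp J_\theta(t_j)\,d\eta_0(\theta)$ is also a nonnegative martingale with mean one. By Ville's inequality, it ever exceeds $3e\sqrt n/\delta$ with probability at most $\delta/(3e\sqrt n)$. The Poisson process has exactly $n$ points with probability $n^ne^{-n}/n!\ge1/(e\sqrt n)$, and conditionally on this event it is an i.i.d.\ sample from $Q$. For such a sample, the failure probability is therefore at most $\delta/3$. Inequality~\eqref{eq:dv} completes the proof.\qed

\subsection{Proofs of the corollaries}

\paragraph{Corollary~\ref{cor:groups}.}
For (i), take $\rho$ to be a point mass and divide by $\P(X\in G)$.

For (ii), choose one representative of each trace of $\mc{G}$ on the unlabeled covariates, and let $\mu$ be uniform on the representatives. By Sauer's lemma there are at most $(n+1)^k$ of them.

We use the $\epsilon$-net theorem~\cite{Blumer89} in the following form. Suppose that a class of sets has at most $m$ traces on any $2n$ points and that $n\epsilon\ge8$. Then the probability that some member of mass greater than $\epsilon$ contains none of $n$ i.i.d.\ points is at most $2m2^{-n\epsilon/2}$. The symmetric differences of members of $\mc{G}$ have $m\le(2n+1)^{2k}$. So with probability at least $1-\delta$, every $G$ has a representative $G'$ with $\P(X\in G\triangle G')\lesssim L/n$.

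The integrands that multiply the weight in Theorems~\ref{thm:cover} and~\ref{thm:fit} are bounded in absolute value by $1$ and $\ell$. Passing from $G'$ to $G$ thus changes the two bounds by $O(L/n)$ and $O(\ell L/n)$, respectively.\qed

\paragraph{Corollary~\ref{cor:kernel}.}
By appending a coordinate to $\phi$ and rescaling $u$, we may assume that $\|\phi(x)\|=\|u\|=1$. Let $g$ be a sequence of independent standard normal variables, and define $\langle g,\cdot\rangle$ by expansion in an orthonormal basis. Let $\mu$ be the law of $g$, indexing the weights $w_g(x)=\ind{\langle g,\phi(x)\rangle\ge0}$.

Let $\rho_\pm$ have density $\sqrt{2\pi}\max\{\pm\langle g,u\rangle,0\}$ with respect to $\mu$. Each density has second moment $\pi$, so $\KL(\rho_\pm\,\|\,\mu)\le\log\pi$ by Jensen's inequality. Moreover,
\[
w_{\rho_+}(x)-w_{\rho_-}(x)=\sqrt{2\pi}\,\E\big[\langle g,u\rangle\ind{\langle g,\phi(x)\rangle\ge0}\big]=\langle u,\phi(x)\rangle.
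\]
Apply Theorem~\ref{thm:cover} to $\rho_+$ and $\rho_-$.\qed

\paragraph{Corollary~\ref{cor:x}.}
Let $P_x$ and $\widehat P_x$ be the true and adjusted laws of the score at $x$. By construction, $\widehat P_x(S>\hh_\alpha(x))\le\alpha\le\widehat P_x(S\ge\hh_\alpha(x))$. Under $P_x$ these two events have the same probability. So $\mathrm{err}(x)$ is at most the total variation distance between the two laws, and Pinsker's inequality gives
\[
2\,\mathrm{err}(x)^2\le\KL(P_x\,\|\,\widehat P_x)=\kappa(x)+\int\log\frac{p_0(s\mid x)}{\ph(s\mid x)}\,dP_x(s).
\]
Now apply Theorem~\ref{thm:fit}.\qed

\subsection{Proof of Proposition~\ref{prop:lower}}

Let $x_0,\dots,x_k$ be shattered. Give each of $x_1,\dots,x_k$ mass $p/k$, and give the remaining mass to $x_0$. Put $\epsilon=\frac18\sqrt{\alpha k/(np)}\le\alpha/8$, and draw $\omega\in\{\pm1\}^k$ uniformly. Given $X=x_j$ with $j\ge1$, let $S$ be uniform on $(1,2)$ with probability $\alpha+\omega_j\epsilon$, and uniform on $(0,1)$ otherwise. At $x_0$, let $S$ be uniform on $(0,1)$.

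Set $\widehat\omega_j=+1$ if $\hh(x_j)>1$, and $\widehat\omega_j=-1$ otherwise. Suppose that $\widehat\omega_j\ne\omega_j$. Then the miscoverage at $x_j$ is at least $\alpha+\epsilon$ if $\omega_j=+1$, and at most $\alpha-\epsilon$ if $\omega_j=-1$.

With the other signs fixed, the KL divergence between the laws of the sample under $\omega_j=+1$ and $\omega_j=-1$ is at most
\[
\frac{np}{k}\cdot\frac{4\epsilon^2}{(\alpha-\epsilon)(1-\alpha+\epsilon)}\le\frac{16np\epsilon^2}{k\alpha}=\frac14.
\]
By Pinsker's inequality, $\P(\widehat\omega_j\ne\omega_j)\ge\frac12(1-8^{-1/2})>0.32$. There are at most $k$ errors, so there are at least $k/6$ with probability at least $(0.32-1/6)/(5/6)>1/6$. The same then holds for some fixed $\omega$. At least half of the errors share a sign, and a group that picks out exactly those points has the required properties.\qed

\end{document}
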